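\documentclass[twoside]{amsart}

\numberwithin{equation}{section}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\bs}{\boldsymbol}
\newcommand{\dR}{\mathrm{d}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Der}{\operatorname{Der}}
\newcommand{\pd}{\operatorname{pd}}
\newcommand{\At}{\operatorname{At}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Pf}{\operatorname{Pf}}
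\newcommand{\pp}{\mathfrak p}
\newcommand{\mm}{\mathfrak m}

\begin{document}

\title{Connections on modules of finite projective dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Differential ideals, connections, Atiyah class, Dutta multiplicity, cotangent complex, Poisson ideals}
\subjclass[2020]{primary 13N15, secondary 13D05, 13D03, 14C17, 17B63}

\begin{abstract}
Let $A$ be a finitely generated algebra over a field of characteristic $0$. If $A$ is regular, a finitely generated torsion module with a connection along the derivations of $A$ is zero. If $A$ is singular there are many such modules, for instance quotients by differential ideals and the cotangent modules $T_i$ and $T^i$, $i\ge 1$. We prove that over a Gorenstein algebra every nonzero module of this kind has infinite projective dimension, and we show that this fails for a normal surface of multiplicity three. For normal Gorenstein algebras we prove an analogue for Poisson connections, and we show that the ideal measuring the cokernel of $\Omega^n_A\to\omega_A$ annihilates no nonzero module of finite projective dimension. As an application we obtain special cases of the Herzog--Vasconcelos conjecture. The conjecture itself is not settled here.
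\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

Throughout the paper $\bs k$ denotes a field of characteristic zero and $A$ a finitely generated commutative $\bs k$-algebra. Modules are finitely generated. We write $\Omega^j_{A|\bs k}$ for the exterior powers of the module of K\"ahler differentials, $D_A:=\Der_{\bs k}(A)$ for the module of derivations, and $M^*:=\Hom_A(M,A)$. We call $M$ a \emph{torsion module} if $M_\pp=0$ for every minimal prime $\pp$ of $A$.

\begin{definition}\label{def:connection}
Let $L$ be an $A$-module with an $A$-linear map $\rho:L\to D_A$, $X\mapsto\rho_X$, called the \emph{anchor}. A \emph{$\rho$-connection} on an $A$-module $M$ is an $A$-linear map $\nabla:L\to\End_{\bs k}(M)$ such that
\begin{align}\label{eq:Leibniz}
\nabla_X(am)=a\nabla_Xm+\rho_X(a)m
\end{align}
for $X\in L$, $a\in A$ and $m\in M$. If $\rho$ is the identity of $D_A$ we speak simply of a \emph{connection}. If $A$ is a Poisson algebra, $L=\Omega^1_{A|\bs k}$ and $\rho_{\dR a}=\{a,\:\}$, we speak of a \emph{Poisson connection}. No flatness is required.
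\end{definition}

An ideal $I\subseteq A$ is called \emph{differential} if $X(I)\subseteq I$ for all $X\in D_A$. In this case $A/I$ has a connection. When $A$ is regular, every module with a connection is projective. When $A$ is singular this is far from true. By Seidenberg \cite{Seidenberg} the ideal of the singular locus is differential, and the cotangent modules
\[
T_i(A):=H_i(\mathbb L_{A|\bs k}),\qquad T^i(A):=H^i(\Hom_A(\mathbb L_{A|\bs k},A)),\qquad i\ge 1,
\]
carry connections too (see Section \ref{sec:examples}). The existence of connections on maximal Cohen--Macaulay modules has been studied, e.g., in \cite{EG}. Here we look at the opposite extreme. Many properties of modules over regular rings persist for modules of finite projective dimension, which leads to the following problem.

\begin{question}\label{q:main}
Can a nonzero torsion module of finite projective dimension have a connection? In particular, can a proper differential ideal of positive height have finite projective dimension?
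\end{question}

We know of no printed source for the question in this generality. It belongs with a group of conjectures saying that modules built from differentials and derivations have finite projective dimension only for obvious reasons. For the conormal module this is a theorem of Briggs \cite{Briggs}, extended by Briggs and Iyengar \cite{BI}. For $D_A$ it is the conjecture of Herzog and Vasconcelos \cite{Herzog, Vasconcelos}: \emph{if $\pd_AD_A<\infty$, then $D_A$ is projective}. The companion conjecture of Lipman and Zariski \cite{Lipman} says that $A$ is regular if $D_A$ is projective. A counterexample to the latter has been announced in \cite{OpenAI}; none of our theorems depends on it.

Our main result answers Question \ref{q:main}.

\begin{theorem}\label{thm:main}
\begin{enumerate}
\item\label{it:Gor} Let $M$ be an $A$-module with a connection, and let $\pp$ be a minimal prime of $\Supp M$. If $A_\pp$ is Gorenstein of positive dimension, then $\pd_{A_\pp}M_\pp=\infty$. In particular, over a Gorenstein algebra no nonzero torsion module of finite projective dimension has a connection.
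\item\label{it:nonGor} There is a two-dimensional normal graded $\mathbb C$-algebra in which a homogeneous system of parameters generates a differential ideal.
\end{enumerate}
\end{theorem}

Thus `Gorenstein' cannot be weakened to `normal and Cohen--Macaulay'.

\begin{corollary}\label{cor:cotangent}
Let $A$ be Gorenstein. Then every proper differential ideal of positive height has infinite projective dimension. If $A$ is also reduced, then for $i\ge 1$ each of the modules $T_i(A)$ and $T^i(A)$ is zero or has infinite projective dimension.
\end{corollary}

For a normal domain $A$ of dimension $n$ put $\omega_A:=(\Omega^n_{A|\bs k})^{**}$. If $\omega_A$ is invertible, the image of $\Omega^n_{A|\bs k}\to\omega_A$ has the form $\mathfrak d_A\,\omega_A$ for a unique ideal $\mathfrak d_A\ne 0$. For a complete intersection $\mathfrak d_A$ is the Jacobian ideal.

\begin{theorem}\label{thm:normal}
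Let $A$ be a normal domain and let $M\ne 0$ be a torsion module of finite projective dimension.
\begin{enumerate}
\item\label{it:ann} If $\omega_A$ is invertible, then $\mathfrak d_AM\neq 0$. In particular, $\mathfrak d_A$ is contained in no proper ideal of finite projective dimension.
\item\label{it:Poisson} If $A$ has a Poisson bracket that is nondegenerate at all primes of height $\le 1$, then $M$ has no Poisson connection. In particular, every nonzero proper Poisson ideal of $A$ has infinite projective dimension.
\end{enumerate}
\end{theorem}

Our method falls short of the Herzog--Vasconcelos conjecture. It gives the following special cases.

\begin{corollary}\label{cor:HV}
Let $A$ be a normal domain with $\pd_AD_A<\infty$. Then $D_A$ is projective in each of the following situations:
\begin{enumerate}
\item\label{it:HV1} $\pd_AD_A\le 1$ and $\pd_AD_A^*<\infty$;
\item\label{it:HV2} $\dim A=3$, and at each maximal ideal $\mm$ either $(D_A^*)_\mm$ has finite projective dimension or $(D_A)_\mm$ has a nonzero free direct summand.
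\end{enumerate}
\end{corollary}

All proofs revolve around one matrix of differential forms. If $M$ has finite length over a local ring of dimension $d$ and $\varphi_1,\dots,\varphi_d$ are the matrices of a free resolution, this matrix is
\begin{align}\label{eq:Theta}
\Theta:=\dR\varphi_1\wedge\dR\varphi_2\wedge\dots\wedge\dR\varphi_d.
\end{align}
It represents the top power of the Atiyah class of $M$. We show that its class with coefficients in the canonical module is never zero (Theorem \ref{thm:nonvanishing}), whereas over a Gorenstein ring a connection provides an explicit null homotopy (Proposition \ref{prop:homotopy}).

Both halves have classical models. For a complete intersection in a regular ring, the nonvanishing is the theorem of Scheja and Storch \cite{SS} on the Jacobian determinant. For a system of parameters of a singular ring it is part of the theory of residues and regular differential forms \cite{KW}. On smooth varieties the relation between \eqref{eq:Theta} and the fundamental cycle of $M$ is due to Ang\'eniol and Lejeune-Jalabert \cite{ALJ}; see also L\"ark\"ang and Wulcan \cite{LW}. For arbitrary modules over singular rings the length has to be replaced by the Dutta multiplicity, and the essential input is its positivity, proved by Kurano and Roberts \cite{KR}. The idea that a partial connection kills top characteristic classes is Bott's \cite{Bott}. What we add is that on a Gorenstein variety the Jacobian derivations suffice for this, even at points where all derivations vanish.

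The material is arranged as follows. Section \ref{sec:examples} collects modules with a connection. Section \ref{sec:ci} treats complete intersections by a direct argument that is not needed later. In Section \ref{sec:atiyah} we introduce the class of $\Theta$ and prove that it is nonzero. In Section \ref{sec:homotopy} we construct the homotopy and deduce the results above, except for Theorem \ref{thm:main}\eqref{it:nonGor}, which is among the calculations of Section \ref{sec:calc}. The facts we use about Dutta multiplicity are stated in Appendix \ref{ap:Dutta}.

\section{Examples of modules with a connection}\label{sec:examples}

Connections can be localized. If $um=0$, then \eqref{eq:Leibniz} gives $u^2\nabla_Xm=0$. It follows that a $\rho$-connection on $M$ induces a $\rho_\pp$-connection on $M_\pp$ by
\[
\nabla_{X/s}(m/u):=\big(u\nabla_Xm-\rho_X(u)m\big)/(su^2).
\]
Connections can also be pulled back: if $\lambda:L'\to L$ is $A$-linear, then $\nabla\circ\lambda$ is a $(\rho\circ\lambda)$-connection.

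\subsection{Ideals} If $I$ is differential, then $\nabla_X(a+I):=X(a)+I$ is a connection on $A/I$. If $I$ is a Poisson ideal, then $\nabla_\alpha(a+I):=\rho_\alpha(a)+I$ is a Poisson connection on $A/I$.

\subsection{The cotangent modules}
Let $(P,\partial)\to A$ be a resolvent. That is, $P$ is a graded commutative polynomial dg algebra over $\bs k$ with finitely many variables in each homological degree $\ge 0$, and $P\to A$ is a surjective quasi-isomorphism. Let $J$ be its kernel. The cotangent complex is $\mathbb L_{A|\bs k}=\Omega^1_{P|\bs k}/J\Omega^1_{P|\bs k}$.

\begin{lemma}\label{lem:cotangent}
For $i\ge1$ the modules $T_i(A)$ and $T^i(A)$ have a connection.
\end{lemma}

\begin{proof}
Since $\Omega^1_{P|\bs k}$ is semifree, $\Der_{\bs k}(P,P)\to\Der_{\bs k}(P,A)$ is a quasi-isomorphism. Hence each $X\in D_A$ lifts to a derivation $\widetilde X$ of $P$ of degree $0$ that commutes with $\partial$. Two lifts differ by $[\partial,h]$, where $h$ is a derivation of degree $1$.

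The Lie derivative along $\widetilde X$ preserves $J\Omega^1_{P|\bs k}$. It therefore induces a chain map $\mathcal L_{\widetilde X}$ of $\mathbb L_{A|\bs k}$ satisfying \eqref{eq:Leibniz}. Since $h(P)\subseteq J$, the Lie derivative along $h$ induces an $A$-linear homotopy. So the action of $\mathcal L_{\widetilde X}$ on $T_i(A)$ depends only on $X$, and the same holds for the action $\psi\mapsto X\circ\psi-\psi\circ\mathcal L_{\widetilde X}$ on $T^i(A)$. Both actions are additive in $X$.

If $\tilde a\in P_0$ lifts $a\in A$, then $\tilde a\widetilde X$ lifts $aX$. For a variable $x$ of $P$ we have
\[
\dR\big(\tilde a\widetilde X(x)\big)=\tilde a\,\dR\widetilde X(x)+\widetilde X(x)\,\dR\tilde a.
\]
If $x$ has positive degree, then $\widetilde X(x)\in J$. Thus $\mathcal L_{\tilde a\widetilde X}=a\mathcal L_{\widetilde X}$ in positive degrees, and both actions are $A$-linear in $X$ for $i\ge 1$.
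\end{proof}

\subsection{The module $\Ext^1_A(D_A,A)$}
The Lie bracket is not a connection on $D_A$, because
\begin{align}\label{eq:bracket}
[aX,Y]=a[X,Y]-Y(a)X.
\end{align}
The last term disappears on passing to $\Ext^1$.

\begin{lemma}\label{lem:ext}
The module $\Ext^1_A(D_A,A)$ has a connection.
\end{lemma}

\begin{proof}
Choose a surjection $\epsilon:G\to D_A$ with $G$ free, and let $Z$ be its kernel. Then $\Ext^1_A(D_A,A)$ is the cokernel of $G^*\to Z^*$. For $X\in D_A$ we can choose, by prescribing it on a basis, an additive map $\ell_X:G\to G$ with
\[
\ell_X(ag)=X(a)g+a\ell_X(g),\qquad \epsilon(\ell_Xg)=[X,\epsilon(g)].
\]
It preserves $Z$. Put $\nabla_X\psi:=X\circ\psi-\psi\circ\ell_X$ for $\psi\in Z^*$. This operator satisfies \eqref{eq:Leibniz} and preserves the image of $G^*$. Two choices of $\ell_X$ differ by a linear map $G\to Z$, so they induce the same operator on the cokernel.

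Let $g_X\in G$ be a lift of $X$. By \eqref{eq:bracket} we may take $\ell_{aX}(g)=a\ell_X(g)-\epsilon(g)(a)\,g_X$. On $Z$ this is $a\ell_X$, whence $\nabla_{aX}=a\nabla_X$.
\end{proof}

\section{Complete intersections and the Jacobian determinant}\label{sec:ci}

The mechanism behind Theorem \ref{thm:main} is easy to see when both the ring and the module are complete intersections.

\begin{proposition}\label{prop:ci}
Let $S$ be the localization of $\bs k[x_1,\dots,x_{c+d}]$ at the origin, where $d\ge1$, and let $g_1,\dots,g_c$, $f_1,\dots,f_d$ be a regular sequence in its maximal ideal. Put $R:=S/(g_1,\dots,g_c)$. Then some derivation of $R$ does not preserve $(f_1,\dots,f_d)R$.
\end{proposition}

\begin{proof}
The derivation
\[
X(a):=\det\frac{\partial(g_1,\dots,g_c,a,f_2,\dots,f_d)}{\partial(x_1,\dots,x_{c+d})}
\]
annihilates each $g_i$ and so descends to $R$. By \cite{SS}, in characteristic zero the Jacobian determinant of an Artinian complete intersection generates its socle. Hence $X(f_1)$ is nonzero in $R/(f_1,\dots,f_d)$.
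\end{proof}

To generalize this we need a replacement for the determinant on a ring that is not a complete intersection, and a replacement for $\dR f_1\wedge\dots\wedge\dR f_d$ for a general module. These are the fundamental class and the matrix $\Theta$.

\section{The fundamental class and the Atiyah class}\label{sec:atiyah}

In this section $K$ is a field of characteristic zero and $R$ is the local ring of a closed point on a $K$-scheme of finite type. We assume that $R$ is Cohen--Macaulay of dimension $d\ge 1$ and denote its canonical module by $\omega_R$. All differential forms are taken over $K$.

\subsection{The fundamental class}\label{subsec:fundamental}
Write $R=\mathcal O_{V,x}$ with $V$ projective over $K$. Let $W$ be an irreducible component of $V$ through $x$, with its reduced structure. It has dimension $d$. Choose a projective resolution of singularities $Y\to W$ and let $\pi:Y\to V$ be the composite map.

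Let $\omega_V^\bullet$ be the dualizing complex of $V$ over $K$. Its stalk at $x$ is $\omega_R[d]$. Grothendieck duality \cite{RD} provides trace maps
\[
\operatorname{Tr}_\pi:\mathbf R\pi_*\Omega_Y^d[d]\to\omega_V^\bullet,\qquad
{\textstyle\int_V}:H^0(V,\omega_V^\bullet)\to K,\qquad
{\textstyle\int_Y}:H^d(Y,\Omega_Y^d)\to K
\]
with $\int_V\circ\operatorname{Tr}_\pi=\int_Y$. Define $\gamma_V$ to be the composite
\[
\gamma_V:\Omega^d_V\xrightarrow{\ \pi^*\ }\mathbf R\pi_*\Omega^d_Y\xrightarrow{\ \operatorname{Tr}_\pi\ }\omega_V^\bullet[-d].
\]
By construction,
\begin{align}\label{eq:traces}
{\textstyle\int_V}\gamma_V(c)={\textstyle\int_Y}\pi^*c\qquad\text{for all }c\in H^d(V,\Omega_V^d).
\end{align}
We call the stalk $\gamma:\Omega^d_{R|K}\to\omega_R$ of $\gamma_V$ the \emph{fundamental class} of the chosen component.

Suppose that $R$ is normal. Then $V$ is smooth at the primes of $R$ of height $\le 1$, and $\pi$ is an isomorphism over them. Hence $\gamma$ is an isomorphism at these primes, and it identifies $\omega_R$ with $(\Omega^d_{R|K})^{**}$. We record a consequence.

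\begin{lemma}\label{lem:unique}
Let $R$ be normal and let $\gamma':\Omega^d_{R|K}\to R$ be a linear map that is an isomorphism at all primes of height $\le 1$. Then there is an isomorphism $\omega_R\cong R$ that carries $\gamma$ to $\gamma'$.
\end{lemma}

\begin{proof}
The double dual of $\gamma'$ is a map of reflexive modules that is bijective in codimension one. It is therefore bijective.
\end{proof}

\subsection{The Atiyah class}\label{subsec:at}
Let $\mathcal E$ be a bounded complex of vector bundles on a $K$-scheme $V$ of finite type. The sequence of principal parts defines a morphism $\At(\mathcal E):\mathcal E\to\Omega^1_V\otimes\mathcal E[1]$ in the derived category. Composing and taking wedge products gives classes
\[
\At^j(\mathcal E)\in H^j\big(V,\mathcal{E}nd(\mathcal E)\otimes\Omega_V^j\big).
\]
We use the following standard properties (see \cite{Illusie, ALJ, BF}).
\begin{enumerate}
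\item[(A1)] The classes are natural for morphisms of complexes and are compatible with pullback. The trace $\tr:\mathcal End(\mathcal E)\to\mathcal O_V$ is compatible with pullback too.
\item[(A2)] If $V$ is affine and $\mathcal E$ consists of free modules with differentials $\varphi_i$, then $\At(\mathcal E)$ is represented, up to sign, by the matrices $\dR\varphi_i$ of entrywise differentials.
\item[(A3)] If $V$ is smooth and projective of dimension $d$, then $\int_V\tr\At^d(\mathcal E)=\pm d!\,\deg(\ch_d(\mathcal E)\cap[V])$.
\end{enumerate}

\subsection{Nonvanishing of the top power}
Let $M\ne0$ be an $R$-module of finite length and finite projective dimension. By the Auslander--Buchsbaum formula it has a free resolution
\[
F:\qquad 0\to F_d\xrightarrow{\varphi_d}F_{d-1}\to\dots\to F_1\xrightarrow{\varphi_1}F_0
\]
with augmentation $\epsilon:F_0\to M$. We fix bases and view the $\varphi_i$ as matrices acting on columns. The matrix $\Theta$ of \eqref{eq:Theta} gives a linear map $(1\otimes\epsilon)\circ\gamma(\Theta):F_d\to\omega_R\otimes M$. Let
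\[
\alpha(M)\in\Ext^d_R(M,\omega_R\otimes M)=\Hom_R(F_d,\omega_R\otimes M)\big/\Hom_R(F_{d-1},\omega_R\otimes M)\circ\varphi_d
\]
be its class.

\begin{theorem}\label{thm:nonvanishing}
The class $\alpha(M)$ is not zero.
\end{theorem}

\begin{proof}
View $M$ as a sheaf on $V$ supported at $x$. Since $V$ is projective and $\pd_RM<\infty$, this sheaf has a finite resolution $\mathcal E$ by vector bundles. The stalk $\mathcal E_x$ is homotopy equivalent to $F$.

The complex $\mathcal End(\mathcal E)\otimes\omega_V^\bullet[-d]$ is acyclic away from $x$. Its hypercohomology is therefore the cohomology of its stalk:
\[
H^d\big(V,\mathcal End(\mathcal E)\otimes\omega_V^\bullet[-d]\big)\cong H^d\big(\End_R(F)\otimes\omega_R\big).
\]
The top degree of $\End_R(F)\otimes\omega_R$ is $d$, and the term in this degree is $\Hom_R(F_d,\omega_R\otimes F_0)$. The coboundaries are the sums of maps factoring through $\varphi_d$ and maps factoring through $1\otimes\varphi_1$. So the group above is $\Ext^d_R(M,\omega_R\otimes M)$. By (A1) and (A2), the class $(1\otimes\gamma_V)\At^d(\mathcal E)$ corresponds to $\pm\alpha(M)$.

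Suppose that $\alpha(M)=0$. Taking traces gives $\gamma_V(\tr\At^d(\mathcal E))=0$. From \eqref{eq:traces}, (A1), (A3) and the projection formula we obtain
\[
0={\textstyle\int_Y}\tr\At^d(\pi^*\mathcal E)=\pm d!\,\deg\big(\ch_d(\pi^*\mathcal E)\cap[Y]\big)=\pm d!\,\deg\big(\ch_d(\mathcal E|_W)\cap[W]\big).
\]
This equation holds in $K$, which contains $\mathbb Q$. By \eqref{eq:localglobal} it says that the complex $F\otimes_R\mathcal O_{W,x}$ has Dutta multiplicity zero.

On the other hand, this complex has length $d=\dim\mathcal O_{W,x}$. Its homology has finite length, and its zeroth homology $M\otimes_R\mathcal O_{W,x}$ is nonzero by Nakayama's lemma. This contradicts Theorem \ref{thm:KR}.
\end{proof}

\section{The homotopy defined by a connection}\label{sec:homotopy}

We keep the notation of Section \ref{sec:atiyah} and assume in addition that $R$ is Gorenstein. Fix an isomorphism $\omega_R\cong R$, so that $\gamma$ takes values in $R$. The \emph{Jacobian anchor} is the $R$-linear map
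\begin{align}\label{eq:anchor}
\sigma:\Omega^{d-1}_{R|K}\to\Der_K(R),\qquad\sigma_\eta(a):=\gamma(\dR a\wedge\eta).
\end{align}

\begin{proposition}\label{prop:homotopy}
If $M$ has a $\sigma$-connection, then $\alpha(M)=0$. Consequently no nonzero $R$-module of finite length and finite projective dimension has a $\sigma$-connection.
\end{proposition}

\begin{proof}
Write $\Theta_{a,b}:=\dR\varphi_a\wedge\dots\wedge\dR\varphi_b$, an empty product being the identity matrix. Differentiating $\varphi_i\varphi_{i+1}=0$ gives $\varphi_i\,\dR\varphi_{i+1}=-\dR\varphi_i\,\varphi_{i+1}$. Applying this $d-1$ times yields
\begin{align}\label{eq:move}
\varphi_1\Theta_{2,d}=(-1)^{d-1}\Theta_{1,d-1}\,\varphi_d.
\end{align}

Let $m_i\in M$ be the images of the basis vectors of $F_0$. Consider a matrix $\Xi=(\Xi_{il})$ of $(d-1)$-forms, with rows indexed by the basis of $F_0$ and columns indexed by the basis $(e_l)$ of a free module $G$. Define an $R$-linear map
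\[
\langle\Xi\rangle:G\to M,\qquad e_l\mapsto\sum_i\nabla_{\Xi_{il}}m_i.
\]
Since $\nabla_\eta$ is $R$-linear in $\eta$, we have $\langle\Xi\psi\rangle=\langle\Xi\rangle\circ\psi$ for every matrix $\psi$ over $R$.

For each $j$ we have the relation $\sum_i(\varphi_1)_{ij}m_i=0$. Applying $\nabla_\eta$ and using \eqref{eq:Leibniz} and \eqref{eq:anchor}, we find
\[
\sum_i\gamma\big(\dR(\varphi_1)_{ij}\wedge\eta\big)m_i=-\sum_i\nabla_{(\varphi_1)_{ij}\eta}\,m_i.
\]
Substitute $\eta=(\Theta_{2,d})_{jl}$ and sum over $j$. Together with \eqref{eq:move} this gives
\[
\epsilon\circ\gamma(\Theta)=-\langle\varphi_1\Theta_{2,d}\rangle=(-1)^d\,\langle\Theta_{1,d-1}\rangle\circ\varphi_d.
\]
Hence $\alpha(M)=0$. The second assertion now follows from Theorem \ref{thm:nonvanishing}.
\end{proof}

\subsection{Passing to a closed point}\label{subsec:reduction}
We return to the $\bs k$-algebra $A$. Let $\pp$ be a prime of height $d\ge1$ and put $R:=A_\pp$. Choose $t_1,\dots,t_e\in A$ whose images form a transcendence basis of the residue field of $R$ over $\bs k$. Then $R$ contains $K:=\bs k(t_1,\dots,t_e)$, and $R$ is the localization of the finitely generated $K$-algebra $A\otimes_{\bs k[t_1,\dots,t_e]}K$ at a maximal ideal. So Section \ref{sec:atiyah} applies to $R$ whenever $R$ is Cohen--Macaulay.

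Since $\Omega^1_{R|K}=\Omega^1_{R|\bs k}/\sum_iR\,\dR t_i$, there are well-defined $R$-linear maps
\[
w:\Omega^j_{R|K}\to\Omega^{j+e}_{R|\bs k},\qquad\beta\mapsto\widetilde\beta\wedge\dR t_1\wedge\dots\wedge\dR t_e,
\]
where $\widetilde\beta$ is any lift of $\beta$.

\begin{lemma}\label{lem:normal}
Let $A$ be a normal domain of dimension $n$, and suppose that $R=A_\pp$ has a nonzero module of finite length and finite projective dimension. Let $\tau:\Omega^n_{R|\bs k}\to R$ be a linear map that is an isomorphism at all primes of height $\le1$. Then $R$ is Gorenstein, and $\gamma=\tau\circ w$ for a suitable isomorphism $\omega_R\cong R$.
\end{lemma}

\begin{proof}
By the intersection theorem of Peskine and Szpiro \cite{PS}, a local ring essentially of finite type over a field that has such a module is Cohen--Macaulay. We have $n=d+e$. At a prime of height $\le 1$ the ring $R$ is regular, hence essentially smooth over $K$. There the sequence
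\[
0\to\bigoplus_iR\,\dR t_i\to\Omega^1_{R|\bs k}\to\Omega^1_{R|K}\to0
\]
is an exact sequence of free modules, so $w:\Omega^d_{R|K}\to\Omega^n_{R|\bs k}$ is an isomorphism. Now apply Lemma \ref{lem:unique} to $\tau\circ w$.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{thm:main}\eqref{it:Gor}]
Take $R=A_\pp$ and $K$ as in Subsection \ref{subsec:reduction}. The module $M_\pp$ is nonzero, has finite length, and has a connection along $\Der_{\bs k}(R)$. Pulling it back along $\sigma:\Omega^{d-1}_{R|K}\to\Der_K(R)\subseteq\Der_{\bs k}(R)$ gives a $\sigma$-connection. By Proposition \ref{prop:homotopy}, $M_\pp$ has infinite projective dimension.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:cotangent}]
If $I$ is a proper differential ideal of positive height, then $A/I$ is a nonzero torsion module with a connection. If $A$ is reduced, it is generically smooth, so $T_i(A)$ and $T^i(A)$ are torsion modules for $i\ge1$. They have connections by Lemma \ref{lem:cotangent}. In both cases Theorem \ref{thm:main}\eqref{it:Gor} applies.
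\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:normal}]
Let $\pp$ be a minimal prime of $\Supp M$. Put $R=A_\pp$ and $n=\dim A$.

\eqref{it:ann} Let $\tau$ be the composite $\Omega^n_{R|\bs k}\to(\omega_A)_\pp\cong R$. Its image is $\mathfrak d_AR$. By Lemma \ref{lem:normal} the entries of $\gamma(\Theta)$ lie in $\mathfrak d_AR$. If $\mathfrak d_AM=0$, then $\epsilon\circ\gamma(\Theta)=0$, contrary to Theorem \ref{thm:nonvanishing}.

\eqref{it:Poisson} Here $n$ is even. For even $r$ let $\Pf:\Omega^r_{R|\bs k}\to R$ be the linear map that sends $\dR a_1\wedge\dots\wedge\dR a_r$ to the Pfaffian of the matrix $(\{a_i,a_j\})_{i,j}$. By the nondegeneracy assumption, Lemma \ref{lem:normal} applies to $\tau=\Pf$ in degree $n$. Thus $R$ is Gorenstein and $\gamma=\Pf\circ w$.

Define a linear map $\lambda:\Omega^{n-1}_{R|\bs k}\to\Omega^1_{R|\bs k}$ by
\[
\lambda(\beta_2\wedge\dots\wedge\beta_n):=\sum_{j=2}^n(-1)^{j+1}\Pf(\beta_2\wedge\dots\wedge\widehat{\beta_j}\wedge\dots\wedge\beta_n)\,\beta_j.
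\]
Expanding the Pfaffian along its first row shows that $\Pf(\dR a\wedge\vartheta)=\rho_{\lambda(\vartheta)}(a)$, where $\rho$ is the Poisson anchor. Hence $\sigma=\rho\circ\lambda\circ w$. A Poisson connection on $M$ would therefore pull back to a $\sigma$-connection on $M_\pp$, which Proposition \ref{prop:homotopy} excludes.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:HV}]
The module $D_A$ is reflexive. By the Auslander--Buchsbaum formula it is free at all primes of depth $\le 2$, and it has projective dimension $\le 1$ at primes of depth $3$. So $\pd_AD_A\le1$ in both cases, and it suffices to show that the torsion module $N:=\Ext^1_A(D_A,A)$ is zero.

Suppose not. Let $\pp$ be a minimal prime of $\Supp N$ and put $R=A_\pp$. Take a free resolution $0\to G_1\to G_0\to(D_A)_\pp\to0$. It gives an exact sequence
\[
0\to(D_A^*)_\pp\to G_0^*\to G_1^*\to N_\pp\to0.
\]
We claim that $\pd_RN_\pp<\infty$. This is clear if $(D_A^*)_\pp$ has finite projective dimension.

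In case \eqref{it:HV2} the ring $R$ has depth $3$, so $\pp$ is maximal. It remains to treat the situation where $(D_A)_\pp\cong R\oplus D'$ with $D'$ of rank $2$. From a resolution $0\to R^a\to R^{a+2}\to D'\to 0$ we get a presentation $R^{a+2}\to R^a\to N_\pp\to0$. Since $N_\pp$ has finite length, the maximal minors of this presentation generate an ideal of grade $3$. This is the generic grade, so the Buchsbaum--Rim complex is a finite free resolution of $N_\pp$ \cite[Theorem A2.10]{Eisenbud}. The claim follows.

On the regular locus of $\Spec R$ the determinant of $D_A$ is $\det G_0\otimes(\det G_1)^{-1}$, which is trivial. The complement of this locus has codimension $\ge 2$, so $(\omega_A)_\pp\cong R$. By Lemma \ref{lem:normal}, $R$ is Gorenstein. But $N$ has a connection by Lemma \ref{lem:ext}, and this contradicts Theorem \ref{thm:main}\eqref{it:Gor}.
\end{proof}

The proof shows where the method stops. If a threefold had $(D_A)_\mm\cong R^4/R\cdot(a_0,a_1,a_2,a_3)$, then $N_\mm$ would be $R/(a_0,a_1,a_2,a_3)$. This module need not have finite projective dimension, and we cannot exclude the possibility.

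\section{Sample calculations}\label{sec:calc}

\subsection{A differential parameter ideal on a normal surface}
Here we prove Theorem \ref{thm:main}\eqref{it:nonGor}. Let $C\subset\mathbb P^1\times\mathbb P^1$ be a smooth complex curve defined by a form of degree $4$ in the coordinates $(x:y)$ of the first factor and of degree $3$ in those of the second. Its genus is $6$. The first projection $f:C\to\mathbb P^1$ has degree $3$. Pushing forward the sequence $0\to\mathcal O(-4,-3)\to\mathcal O\to\mathcal O_C\to0$ gives $f_*\mathcal O_C\cong\mathcal O\oplus\mathcal O(-4)^2$.

Put $\mathcal L:=f^*\mathcal O(1)$. The section ring $A:=\bigoplus_{j\ge0}H^0(C,\mathcal L^j)$ is a normal graded domain of dimension two. As a module over $\mathbb C[x,y]$,
\[
A\cong\mathbb C[x,y]\oplus\mathbb C[x,y](-4)^2.
\]
Thus $x,y$ is a regular sequence and $A/(x,y)$ has Hilbert series $1+2t^4$. The socle of this quotient has dimension two, so $A$ is not Gorenstein.

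\begin{proposition}
The ideal $(x,y)\subset A$ is differential.
\end{proposition}

\begin{proof}
It suffices to consider a homogeneous derivation $X$, say of degree $j$. If $j\ge4$, then $X(x)$ and $X(y)$ lie in $A_{\ge5}\subseteq(x,y)$.

Let $j\le3$. Restricting $X$ to the degree zero parts of $A[x^{-1}]$ and $A[y^{-1}]$ gives a derivation $\mathcal O_C\to\mathcal L^j$, that is, a section of $T_C\otimes\mathcal L^j$. This line bundle has degree $3j-10<0$, so the section vanishes. Hence $X$ is linear over the function field $\mathbb C(C)$.

The field of fractions of $A$ is $\mathbb C(C)(x)$. It follows that $X=hE$, where $E$ is the Euler derivation and $h=X(x)/x$. Both $hx=X(x)$ and $hy=X(y)$ lie in $A$. Since $x,y$ is a regular sequence, $h\in A$. Therefore $X(x)$ and $X(y)$ lie in $(x,y)$.
\end{proof}

So $A/(x,y)$ is a module of length $3$ and projective dimension $2$ with a connection.

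\subsection{Nilpotent orbit closures}
Let $G$ be a connected complex semisimple group. Let $A$ be the coordinate ring of a normal nilpotent orbit closure in $\mathfrak g^*$, for example the nilpotent cone. The Kirillov--Kostant bracket is nondegenerate on the open orbit, whose complement has codimension at least two. Every $G$-stable ideal is a Poisson ideal. By Theorem \ref{thm:normal}\eqref{it:Poisson}, the only $G$-stable ideals of $A$ of finite projective dimension are $0$ and $A$.

\subsection{The remaining hypotheses}
The characteristic has to be zero. In characteristic $p>0$ the ideal $(x^p)$ is differential in the polynomial ring in $x$.

One might also hope that over a Gorenstein algebra every module of finite projective dimension with a connection is projective. This fails if the surface announced in \cite{OpenAI} exists. Indeed, let $A$ be a singular normal affine surface with $D_A$ free. Then $A$ is Gorenstein. Let $\bs a\in A^r$ be a column of generators of the maximal ideal of a singular point. This ideal is differential by \cite{Seidenberg}. Since $D_A$ is free, we can choose matrices $B_X$ depending $A$-linearly on $X$ such that $X(\bs a)=B_X\bs a$. The connection $\nabla_X:=X-B_X$ on $A^r$ annihilates $\bs a$. It therefore descends to $A^r/A\bs a$, a module of projective dimension one.

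\appendix
\section{Dutta multiplicity}\label{ap:Dutta}

Let $B$ be a local ring of dimension $d$, essentially of finite type over a field. Let $G$ be a bounded complex of finite free $B$-modules whose homology has finite length. The localized Chern character \cite[\S18.1]{Fulton} assigns to $G$ a class $\ch_d(G)\cap[\Spec B]$ in the rational Chow group of the closed point. This class is a rational number $\chi_\infty(G)$, called the \emph{Dutta multiplicity} of $G$.

Suppose that $B=\mathcal O_{W,x}$ for a closed point $x$ of a projective variety $W$ over $K$. Let $\mathcal G$ be a bounded complex of vector bundles on $W$ that is exact away from $x$, with $\mathcal G_x$ homotopy equivalent to $G$. The localized Chern character is compatible with restriction to a neighborhood of $x$, and it pushes forward to the ordinary Chern character \cite[Proposition 18.1]{Fulton}. Hence
\begin{align}\label{eq:localglobal}
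\deg\big(\ch_d(\mathcal G)\cap[W]\big)=[\kappa(x):K]\;\chi_\infty(G).
\end{align}

We need the following theorem of Kurano and Roberts, which extends to characteristic zero a theorem of Roberts \cite{Roberts} in positive characteristic.

\begin{theorem}[{\cite{KR}}]\label{thm:KR}
Let $B$ be as above and let $G:0\to G_d\to\dots\to G_0\to0$ be a complex of finite free $B$-modules, where $d=\dim B$. If the homology of $G$ is nonzero and has finite length, then $\chi_\infty(G)>0$.
\end{theorem}

\end{document}
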